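\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Poles of Painlev\'e IV Rationals of Hermite Type:\\ a Short Proof of their Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masoero and Roffelsen used the isomonodromic deformation method to locate the roots of the
generalised Hermite polynomials $H_{m,n}$ for $m$ large and $n$ fixed. We give a short proof
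of their result. Its ingredients are an algebraic identity for the Hankel determinant of a sum of
two exponentials, the leading WKB approximation of one classical Hermite polynomial, and
Rouch\'e's theorem. A single computation covers the bulk and the approach to the edge. It also
lowers the error bound in the bulk from $\cO(m^{-5/6})$ to $\cO(m^{-3/2}\log^2m)$.

\medskip\noindent
\emph{Mathematics Subject Classification:} 34M55; 34M60; 33C45; 30C15.
\end{abstract}

\section{Introduction}

This paper concerns the poles of a family of rational solutions of the fourth Painlev\'e equation,
\begin{gather*}
\omega_{zz}=\frac{\omega_z^2}{2\omega}+\frac32\omega^3+4z\omega^2
+2\big(z^2+1-2\theta_\infty\big)\omega-\frac{8\theta_0^2}{\omega}.
\end{gather*}
These poles are roots of the generalised Hermite polynomials $H_{m,n}$, and Clarkson~\cite{Cl}
found numerically that they form a nearly rectangular array. The main result of Masoero and
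Roffelsen \cite[Theorems~1.2 and~1.3]{MR} explains this pattern when $n$ is fixed and $m\to\infty$.

Their proof has two stages. First, a Lax pair and the injectivity of its monodromy map turn the
roots into solutions of an inverse monodromy problem for an anharmonic oscillator. Then that problem
is solved asymptotically, by analysing a no-logarithm condition and matching a Whittaker
approximation with a WKB approximation through a turning point. Near the edge, the estimates of the
second stage have to be redone. We show that both stages can be avoided by working with
the polynomial itself.

\subsection{Generalised Hermite polynomials}

Let $H_m(z)=(-1)^me^{z^2}\partial_z^me^{-z^2}$ be the classical Hermite polynomial. The
generalised ones are determined by $H_{m,0}=1$, $H_{m,1}=H_m$ and
\begin{gather}\label{eq:rec}
2nH_{m,n+1}H_{m,n-1}=-H_{m,n}H_{m,n}''+(H_{m,n}')^2+2nH_{m,n}^2 .
\end{gather}
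Noumi and Yamada~\cite{NY} showed that $H_{m,n}$ is a polynomial of degree $mn$, and that
$\omega=\partial_z\log(H_{m+1,n}/H_{m,n})$ solves Painlev\'e~IV with $\theta_0=\frac12n$ and
$\theta_\infty=m+\frac12n+1$.

\subsection{Outline and main results}

In Section~\ref{sec:hankel} we write $H_{m,n}$ as a Hankel determinant of derivatives of one
function. When that function is a sum of two exponentials, the determinant is a sum of $n+1$
exponentials, and a count of degrees identifies the leading part of each coefficient. In
Section~\ref{sec:asymp} we insert the two WKB exponentials that make up $H_m$. Each of the $n$ rows
of roots then arises from the cancellation of two consecutive terms. The WKB estimate is
classical, and Appendix~\ref{app:wkb} contains a proof of it.

We fix $n\geq1$ throughout. Unless stated otherwise, constants, including those implied by $\cO$,
depend on $n$ alone. As in~\cite{MR}, we put $E=2m+n$, $J_n=\{-n+1,-n+3,\dots,n-1\}$ and
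\begin{gather*}
F_{n,j}=\frac{\Gamma\big(\frac{1+n+j}2\big)}{\Gamma\big(\frac{1+n-j}2\big)},\qquad
f(x)=\int_0^x\sqrt{1-y^2}\dd y=\tfrac12\big(x\sqrt{1-x^2}-\cos^{-1}x\big)+\frac\pi4 .
\end{gather*}

\begin{Def}\label{def:roots}
We call $k$ \emph{admissible} if $k\in\mathbb{Z}+\frac{m+1}2$ and $|k|<\frac E4$. For such $k$, let
$\al_k\in(-1,1)$ be the solution of $f(\al_k)=\pi k/E$, and set
\begin{gather*}
\La_k=E\big(1-\al_k^2\big)^{\frac32},\qquad
\ell_k=E^{-\frac12}\big(1-\al_k^2\big)^{-\frac12},\qquad
\al_{j,k}=\al_k+i\,\frac{j\log(4\La_k)-\log F_{n,j}}{2E(1-\al_k^2)^{\frac12}},\quad j\in J_n .
\end{gather*}
\end{Def}

The $\al_{j,k}$ are exactly the approximate rescaled roots of \cite[Definition~1.1]{MR}. The
quantity $\pi\ell_k$ will be the spacing of the roots along a row, and $\La_k$ is comparable to
$\frac E4-|k|$, see~\eqref{eq:Lambdak}.

\begin{thm}\label{thm:main}
There are constants $K,C>0$, depending only on $n$, with the following property. For every
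$j\in J_n$ and every admissible $k$ with $|k|\leq\frac E4-K$, the disc
$|z-E^{\frac12}\al_{j,k}|\leq3\ell_k$ contains exactly one root $z_{j,k}$ of $H_{m,n}$. This root
is simple, and
\begin{gather}\label{eq:error}
\big|z_{j,k}-E^{\frac12}\al_{j,k}\big|\leq C\,\ell_k\,\frac{\log^2\La_k}{\La_k}.
\end{gather}
\end{thm}

The theorems of Masoero and Roffelsen follow by restricting the range of $k$. The first one
concerns the bulk.

\begin{cor}[{\cite[Theorem~1.2]{MR}}]\label{cor:bulk}
Let $0<\sigma<\frac14$. If $E$ is large enough, then for all $j\in J_n$ and all admissible $k$ with
$|k|\leq\sigma E$, the disc $|z-E^{\frac12}\al_{j,k}|\leq E^{-\frac56}$ contains exactly one root
of $H_{m,n}$.
\end{cor}

The second one lets $\al_k$ approach $\pm1$.

\begin{cor}[{\cite[Theorem~1.3]{MR}}]\label{cor:edge}
Let $\frac13<\delta\leq1$ and $s>0$. If $E$ is large enough, then for all $j\in J_n$ and all
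admissible $k$ with $|k|\leq\big(\frac14-sE^{-\frac32(1-\delta)}\big)E$, the disc
$|z-E^{\frac12}\al_{j,k}|\leq E^{\frac16-\delta}$ contains the root $z_{j,k}$. It contains no other
root whenever $E^{\frac16-\delta}\leq3\ell_k$, and this holds for every such $k$ if
$\delta\geq\frac23$.
\end{cor}

Three remarks relate these statements to the literature.

\begin{rem}\label{rem:unique}
In \cite[Theorem~1.3]{MR}, uniqueness in a disc of radius $C_sE^{\frac16-\delta}$ is asserted
without any proviso. For $\delta<\frac23$ a proviso is necessary. We shall see in
Section~\ref{sub:roots} that the disc of radius $4\ell_k$ already contains three roots, and for
bounded $k$ we have $\ell_k\sim E^{-\frac12}=o(E^{\frac16-\delta})$. The proviso is automatically
met at the ends of the range of $k$, where $\ell_k$ is of order $E^{-\frac\delta2}$.
\end{rem}

\begin{rem}
The radii in the corollaries are far from optimal. In their respective ranges, \eqref{eq:error}
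gives the errors $\cO(E^{-\frac32}\log^2E)$ and $\cO(E^{\frac12-2\delta}\log^2E)$, with constants
that also depend on $\sigma$ or $s$.
\end{rem}

\begin{rem}
For $n=2$, Felder, Hemery and Veselov~\cite{FHV} derived the curves carrying the roots from the
Plancherel--Rotach formula, and for $n=3,4$ they proposed empirical formulas. The regime in which
both $m$ and $n$ are large is treated in~\cite{MR2}.

The shape of our expansion~\eqref{eq:local} is known. Up to scaling, $H_{m,n}$ is the $n$-th moment
of the characteristic polynomial of the Gaussian unitary ensemble. For real arguments in the
bulk, Kamenev and M\'ezard \cite[Section~II]{KM} obtained the $n+1$ terms by a saddle point
calculation in an $n$-fold integral. Dea\~no~\cite{De} obtained the analogous expansion for Hankel
determinants of Airy functions from Heine's formula and multidimensional steepest descent. From
these two works we take the idea of splitting a squared Vandermonde determinant into three
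factors. We apply it to differential operators instead of integration variables. This replaces the
saddle point analysis by an exact identity, so that uniformity in the complex plane and near the edge
is inherited from the case $n=1$.
\end{rem}

\section{Hankel determinants and sums of two exponentials}\label{sec:hankel}

For a holomorphic function $h$, put $\tau_n[h]=\det\big(h^{(\mu+\nu)}\big)_{\mu,\nu=0}^{n-1}$ and
$\tau_0[h]=1$. We also write $G_p=0!\,1!\cdots(p-1)!$, with $G_0=1$. This section is algebraic, and
its aim is the following identity.

\begin{pro}\label{pro:split}
Let $S_+$ and $S_-$ be holomorphic functions and let $L=S_+'-S_-'$. Then
\begin{gather}\label{eq:split}
\tau_n\big[e^{S_+}+e^{S_-}\big]=\sum_{p+q=n}e^{pS_++qS_-}
\Big(G_pG_q\,L^{2pq}(S_+'')^{\binom p2}(S_-'')^{\binom q2}+R_{p,q}\Big).
\end{gather}
Here $R_{p,q}$ is a polynomial, depending only on $p$ and $q$, in $L$ and the derivatives
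$S_\pm^{(r)}$ with $r\geq2$. Each of its monomials has total degree less than
$D_{p,q}=2pq+\binom p2+\binom q2$, the degree of the displayed monomial.
\end{pro}

For $n=2$, for instance, the right-hand side is
$e^{2S_+}S_+''+e^{S_++S_-}(L^2+S_+''+S_-'')+e^{2S_-}S_-''$.

\subsection{Classical identities}

The Desnanot--Jacobi identity, applied to the last two rows and columns of $\tau_{n+1}$, is the Toda
equation
\begin{gather}\label{eq:toda}
\tau_{n+1}\tau_{n-1}=\tau_n\tau_n''-(\tau_n')^2 .
\end{gather}
It follows that the functions $T_n=e^{nz^2}\tau_n[e^{-z^2}H_m]$ satisfy $T_0=1$, $T_1=H_m$ and
$T_{n+1}T_{n-1}=T_nT_n''-(T_n')^2-2nT_n^2$. Comparison with~\eqref{eq:rec} gives, by induction, the
known determinant formula (cf.~\cite{KO,NY})
\begin{gather}\label{eq:hankel}
H_{m,n}=\gamma_n\,e^{nz^2}\,\tau_n\big[e^{-z^2}H_m\big],
\end{gather}
with constants $\gamma_n\neq0$. Since $G_{p+1}G_{p-1}=pG_p^2$, induction on \eqref{eq:toda} also
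gives
\begin{gather}\label{eq:gauss}
\tau_p\big[e^{cz^2/2}\big]=G_p\,c^{\binom p2}e^{pcz^2/2},\qquad c\in\mathbb{C}.
\end{gather}
Finally, let $\partial_\mu=\partial/\partial y_\mu$ and
$\Delta(\partial_1,\dots,\partial_n)=\det\big(\partial_\mu^{\,\nu-1}\big)
=\prod_{\mu<\nu}(\partial_\nu-\partial_\mu)$. Expanding both determinants in $\Delta^2$ as sums over
permutations, we obtain Heine's formula in the form
\begin{gather}\label{eq:heine}
\tau_n[h](z)=\frac1{n!}\,\Delta(\partial_1,\dots,\partial_n)^2\,
h(z+y_1)\cdots h(z+y_n)\Big|_{y=0}.
\end{gather}

\subsection{Proof of Proposition~\ref{pro:split}}

Fix $z$ and write
\begin{gather*}
e^{S_\pm(z+y)}=e^{S_\pm(z)+yS_\pm'(z)}g_\pm(y),\qquad
g_\pm(y)=\exp\sum_{r\geq2}S_\pm^{(r)}(z)\frac{y^r}{r!}.
\end{gather*}
Insert $h=e^{S_+}+e^{S_-}$ in~\eqref{eq:heine} and multiply out. As $\Delta^2$ is symmetric, the
$\binom np$ terms with $p$ factors $e^{S_+}$ and $q=n-p$ factors $e^{S_-}$ are equal. Moving
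$e^{y_\mu S_\pm'}$ to the left of the operator replaces $\partial_\mu$ by $\partial_\mu+S_\pm'$.
These terms therefore add up to $e^{pS_++qS_-}$ times
\begin{gather}\label{eq:blocks}
\frac{\Delta(\partial_1,\dots,\partial_p)^2}{p!}\,
\frac{\Delta(\partial_{p+1},\dots,\partial_n)^2}{q!}
\prod_{\mu\leq p<\nu}(L+\partial_\mu-\partial_\nu)^2\,
\prod_{\mu\leq p}g_+(y_\mu)\prod_{\nu>p}g_-(y_\nu)\bigg|_{y=0},
\end{gather}
which is a polynomial in $L$ and the $S_\pm^{(r)}$, $r\geq2$.

Expand the operator in powers of $L$. The coefficient of $L^{2pq-l}$ is a homogeneous differential
operator of order $2\binom p2+2\binom q2+l$. Each factor $S_\pm^{(r)}$ in the result uses up
$r\geq2$ of these derivatives. Hence the monomials containing $L^{2pq-l}$ have degree at most
\begin{gather*}
2pq-l+\binom p2+\binom q2+\frac l2=D_{p,q}-\frac l2 .
\end{gather*}
The degree equals $D_{p,q}$ precisely when $l=0$ and only second derivatives occur. So the part of
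\eqref{eq:blocks} of degree $D_{p,q}$ is found by replacing the product over $\mu\leq p<\nu$ with
$L^{2pq}$, and $g_\pm(y)$ with $e^{S_\pm''y^2/2}$. The two groups of variables then separate, and
\eqref{eq:heine} and~\eqref{eq:gauss} give the monomial in~\eqref{eq:split}.\qed

\section{Asymptotic analysis of the roots}\label{sec:asymp}

The proof of Theorem~\ref{thm:main} takes three steps. We write $H_m$ as a sum of two exponentials
in Section~\ref{sub:wkb}, deduce a local formula for $H_{m,n}$ in Section~\ref{sub:local}, and read
off the roots in Section~\ref{sub:roots}. The corollaries are derived in Section~\ref{sub:cor}.

\subsection{WKB form of the classical Hermite polynomial}\label{sub:wkb}

Put $N=2m+1$ and $Q(z)=N-z^2$. In the strip $\Sigma=\{|\Re z|<N^{\frac12}\}$ we have $\Re Q>0$. We
use principal powers of $Q$ there, and define the odd function
$\xi(z)=\int_0^zQ(y)^{\frac12}\dd y$.

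\begin{lem}\label{lem:wkb}
For all large $m$ there are a constant $\kappa_m\neq0$ and a holomorphic function $a$ on $\Sigma$
such that
\begin{gather}
e^{-z^2/2}H_m(z)=\kappa_m\,Q(z)^{-\frac14}
\big(e^{i\xi(z)}a(z)+(-1)^me^{-i\xi(z)}a(-z)\big),\label{eq:wkb}\\
|a(z)-1|\leq\exp\Big(AN^{-\frac14}\big(N^{\frac12}-|\Re z|\big)^{-\frac32}\Big)-1,
\label{eq:wkberror}
\end{gather}
where $A$ is an absolute constant.
\end{lem}

This is the first-order Liouville--Green approximation \cite[Chapter~6]{Ol}; see
Appendix~\ref{app:wkb} for the proof. No turning point has to be crossed, because parity fixes the
relative coefficient of the two terms.

\subsection{Local form of the generalised Hermite polynomial}\label{sub:local}

Let $\al=\sin\ph$ with $|\ph|<\frac\pi2$. In accordance with Definition~\ref{def:roots}, put
\begin{gather*}
\La=E\cos^3\ph,\qquad \ell=\big(E^{\frac12}\cos\ph\big)^{-1},\qquad
c_p=G_pG_{n-p}(4\La)^{p(n-p)},\quad 0\leq p\leq n .
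\end{gather*}

\begin{pro}\label{pro:local}
There is a constant $\La_0$ such that, if $\La\geq\La_0$, then for $|\zeta|<\La^{\frac12}$,
\begin{gather}\label{eq:local}
H_{m,n}\big(E^{\frac12}\al+\ell\zeta\big)=U(\zeta)\sum_{p=0}^nc_pX^p
\left(1+\cO\left(\frac{1+|\zeta|^2}{\La}\right)\right),\qquad
X=(-1)^me^{2i(Ef(\al)+\zeta)},
\end{gather}
where $U$ is holomorphic and has no zeros. The error terms are uniform in $m$, $\al$ and $\zeta$.
\end{pro}

\begin{proof}
We first rescale so that $\La$ becomes the only large parameter. Set $x=E^{\frac12}\al$,
$d=\ell\La=E^{\frac12}\cos^2\ph$ and $z=x+td$, so that $\zeta=\La t$. Since $E-N=n-1$, we have
\begin{gather*}
Q(z)=\ell^{-2}P(t),\qquad P(t)=1-\eta-2t\sin\ph-t^2\cos^2\ph,\qquad
0\leq\eta=(n-1)\ell^2\leq\frac{n-1}\La .
\end{gather*}
We take $\La_0$ so large that $\eta\leq\frac18$. Note that $m$ is large when $\La_0$ is, because
$E\geq\La$. On the disc $|t|\leq\frac18$ we then have $|P-1|\leq\frac12$ and
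\begin{gather*}
N^{\frac12}-|\Re z|\geq\big(E^{\frac12}-|x|\big)-\big(E^{\frac12}-N^{\frac12}\big)-\frac d8
\geq\frac d2-\eta d-\frac d8\geq\frac d4 .
\end{gather*}
Moreover $N^{\frac14}d^{\frac32}=(N/E)^{\frac14}\La\geq n^{-\frac14}\La$. By Lemma~\ref{lem:wkb},
on this disc $a(\pm z)=1+\cO(\La^{-1})$, and $e^{-z^2}H_m(z)$ is a nonzero constant multiple of
$e^{S_+(t)}+e^{S_-(t)}$, where
\begin{gather*}
S_\pm(t)=-\frac{z^2}2-\frac14\log P(t)\pm i\Big(\xi(z)-\frac{\pi m}2\Big)+\log a(\pm z).
\end{gather*}
Passing from the variable $z$ to $t$ only multiplies $\tau_n$ by a nonzero constant. We may therefore
evaluate \eqref{eq:hankel} by Proposition~\ref{pro:split} in the variable $t$. For the rest of the
proof, primes denote derivatives in $t$.

Next we estimate the quantities in~\eqref{eq:split}. Let $|\zeta|<\La^{\frac12}$ and put
$\e=(1+|\zeta|^2)/\La$. If $\La_0\geq256$, then $|t|\leq\frac1{16}$ and $|t|\leq\e\leq2$. By
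Cauchy's estimates, the derivatives of $P^{\frac12}$, $\log P$ and $\log a(\pm z)$ of any fixed
order are $\cO(1)$. We also have
\begin{gather*}
\big(\xi(z)\big)'=\La P^{\frac12},\qquad \big(z^2/2\big)''=d^2=\La\cos\ph,\qquad
P^{\frac12}=1+\cO(\e),\qquad \big(P^{\frac12}\big)'=-\sin\ph+\cO(\e).
\end{gather*}
Consequently
\begin{gather}\label{eq:sizes}
L=2i\La\big(1+\cO(\e)\big),\qquad S_\pm''=-\La e^{\pm i\ph}\big(1+\cO(\e)\big),\qquad
S_\pm^{(r)}=\cO(\La)\quad\text{for each fixed }r\geq2 .
\end{gather}
Every variable of the polynomial $R_{p,q}$ is thus $\cO(\La)$, and so
$R_{p,q}=\cO(\La^{D_{p,q}-1})$. Using $\binom p2+\binom q2=\binom n2-pq$ and
$\binom p2-\binom q2=(n-1)p-\binom n2$, we find that the bracket in~\eqref{eq:split} equals
\begin{gather}\label{eq:bracket}
\big({-}\La e^{-i\ph}\big)^{\binom n2}\,c_p\,e^{i(n-1)p\ph}\big(1+\cO(\e)\big).
\end{gather}

It remains to compute $e^{S_+-S_-}$. Since $P^{\frac12}=1+\cO(\eta+|t|)$, we have
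$\xi(z)=\xi(x)+\zeta+\cO(\e)$. For real $y$ with $|y|\leq|x|$, the ratio $(N-y^2)/(E-y^2)$ lies in
$[1-\eta,1]$, whence
\begin{gather*}
Ef(\al)-\xi(x)=\int_0^x\frac{(n-1)\dd y}{\sqrt{E-y^2}+\sqrt{N-y^2}}=\frac{n-1}2\,\ph+\cO(\eta).
\end{gather*}
Therefore $e^{S_+-S_-}=Xe^{-i(n-1)\ph}(1+\cO(\e))$. Now multiply \eqref{eq:bracket} by
$e^{pS_++qS_-}=e^{nS_-}e^{p(S_+-S_-)}$ and sum over $p$. This gives~\eqref{eq:local}, with $U$ a
nonzero constant multiple of $e^{nz^2+nS_-}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:roots}

For $0\leq\al<1$ we have
\begin{gather*}
\tfrac13\big(1-\al^2\big)^{\frac32}=\int_\al^1y\sqrt{1-y^2}\dd y\leq\frac\pi4-f(\al)
\leq(1-\al)\sqrt{1-\al^2}\leq\big(1-\al^2\big)^{\frac32}.
\end{gather*}
At $\al=|\al_k|$ this reads
\begin{gather}\label{eq:Lambdak}
\pi\big(\tfrac E4-|k|\big)\leq\La_k\leq3\pi\big(\tfrac E4-|k|\big).
\end{gather}
By the choice of $K$ we can thus make $\La=\La_k$ as large as we wish, and apply
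Proposition~\ref{pro:local} with $\al=\al_k$. As $k$ is admissible,
$(-1)^me^{2iEf(\al_k)}=(-1)^me^{2\pi ik}=-1$, so $X=-e^{2i\zeta}$.

Write $j=n-1-2p$ with $0\leq p\leq n-1$. Then
\begin{gather*}
\frac{c_{p+1}}{c_p}=\frac{p!}{(n-1-p)!}(4\La)^{n-1-2p}=\frac{(4\La)^j}{F_{n,j}} .
\end{gather*}
By Definition~\ref{def:roots}, the point $z=E^{\frac12}\al_{j,k}+\ell_kw$ corresponds to
\begin{gather*}
\zeta=\frac i2\log\frac{c_{p+1}}{c_p}+w,\qquad X=-\frac{c_p}{c_{p+1}}\,e^{2iw}.
\end{gather*}
Let $|w|\leq4$. Then $\zeta=\cO(\log\La)$, so \eqref{eq:local} applies, and $|X|$ lies between two
positive constant multiples of $\La^{-j}$. Hence
\begin{gather*}
\frac{c_{p+r}X^{p+r}}{c_pX^p}=\cO\big(\La^{r(n-2p-r)-rj}\big)=\cO\big(\La^{r-r^2}\big),
\end{gather*}
which is $\cO(\La^{-2})$ unless $r=0$ or $r=1$. Only two terms of \eqref{eq:local} matter, and we
obtain
\begin{gather}\label{eq:twoterms}
\frac{H_{m,n}\big(E^{\frac12}\al_{j,k}+\ell_kw\big)}{U(\zeta)\,c_pX^p}
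=1-e^{2iw}+\cO\left(\frac{\log^2\La}\La\right),\qquad|w|\leq4 .
\end{gather}

The denominator on the left is holomorphic and does not vanish. In the disc $|w|\leq3$, the only
zero of $1-e^{2iw}$ is the simple zero $w=0$, so $|1-e^{2iw}|\geq b|w|$ there, for an absolute
constant $b>0$. If $K$ is large, Rouch\'e's theorem shows that the left-hand side of
\eqref{eq:twoterms} has exactly one zero $w_0$ in this disc, counted with multiplicity.
Evaluating \eqref{eq:twoterms} at $w_0$ gives $b|w_0|=\cO(\La^{-1}\log^2\La)$, which
is~\eqref{eq:error}.\qed

\medskip
In the same way, \eqref{eq:twoterms} yields a root in each of the discs $|w\pm\pi|\leq\frac12$.
These are the two further roots mentioned in Remark~\ref{rem:unique}.

\subsection{Proof of Corollaries~\ref{cor:bulk} and~\ref{cor:edge}}\label{sub:cor}

In the range of Corollary~\ref{cor:edge} we have $\frac E4-|k|\geq sE^{\frac{3\delta-1}2}$, which
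exceeds $K$ for large $E$. So Theorem~\ref{thm:main} applies, and \eqref{eq:Lambdak} gives
$\pi sE^{\frac{3\delta-1}2}\leq\La_k\leq E$. Since $\ell_k=E^{-\frac16}\La_k^{-\frac13}$, the
right-hand side of \eqref{eq:error} is at most
\begin{gather*}
C(\pi s)^{-\frac43}E^{\frac12-2\delta}\log^2E .
\end{gather*}
As $\delta>\frac13$, this is less than $E^{\frac16-\delta}$ for large $E$. Uniqueness for
$E^{\frac16-\delta}\leq3\ell_k$ is part of Theorem~\ref{thm:main}. If $\delta\geq\frac23$, then
$E^{\frac16-\delta}\leq E^{-\frac12}\leq\ell_k$ for every $k$. This proves
Corollary~\ref{cor:edge}, and Corollary~\ref{cor:bulk} is the case $\delta=1$,
$s=\frac14-\sigma$.\qed

\section{Concluding remarks}

Formula~\eqref{eq:local} accounts for each feature of the array of roots. Its $n+1$ terms give $n$
rows, the periodicity of $X$ gives the spacing along a row, and the ratios $c_{p+1}/c_p$ give the
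heights of the rows, including the constants $F_{n,j}$.

Theorem~\ref{thm:main} omits only a bounded number of indices $k$, those for which $\La_k$ stays
bounded. This is the Airy-like regime $1-\al^2=\cO(E^{-\frac23})$, which also lies outside the theorems
of~\cite{MR}. The description of the roots by anharmonic oscillators and Nevanlinna functions
in~\cite{MR} holds for all $m$ and $n$ and is of independent interest. We have neither used nor
reproved it.

\appendix
\section{The WKB estimate}\label{app:wkb}

\begin{proof}[Proof of Lemma~\ref{lem:wkb}]
We follow the standard argument of \cite[Chapter~6]{Ol}, with vertical paths of integration. The
function $e^{-z^2/2}H_m$ solves $u''+Qu=0$. The approximate solution $v=Q^{-\frac14}e^{i\xi}$
satisfies
\begin{gather*}
v(v''+Qv)=\psi e^{2i\xi},\qquad
\psi=Q^{-\frac14}\big(Q^{-\frac14}\big)''=\tfrac54NQ^{-\frac52}-\tfrac34Q^{-\frac32}.
\end{gather*}
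Hence $u=va$ is an exact solution if and only if $(v^2a')'=-\psi e^{2i\xi}a$. We construct $a$ from
the equation
\begin{gather}\label{eq:volterra}
a(z)=1+\int_z^{z+i\infty}\frac{1-e^{2i(\xi(y)-\xi(z))}}{2i}\,\psi(y)a(y)\dd y,\qquad z\in\Sigma .
\end{gather}
Since $\Re Q^{\frac12}>0$, the function $\Im\xi$ increases along the path, so the fraction has
modulus at most~$1$. Let $\rho=N^{\frac12}-|\Re z|$. On the vertical line through $z$ we have
\begin{gather*}
|Q(y)|=\big|N^{\frac12}-y\big|\big|N^{\frac12}+y\big|
\geq N^{\frac12}\big(\rho^2+(\Im y)^2\big)^{\frac12}.
\end{gather*}
Integrating over this line and using $\rho\leq N^{\frac12}$, we get, with an absolute constant $A$,
\begin{gather*}
V(z):=\int_z^{z+i\infty}|\psi(y)||{\rm d}y|
\leq\frac A2\big(N^{-\frac14}\rho^{-\frac32}+N^{-\frac34}\rho^{-\frac12}\big)
\leq AN^{-\frac14}\rho^{-\frac32}.
\end{gather*}
By induction, the $r$-th term of the Neumann series of~\eqref{eq:volterra} is holomorphic in
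$\Sigma$ and bounded by $V(z)^r/r!$. The series therefore converges locally uniformly to a
holomorphic solution $a$ satisfying~\eqref{eq:wkberror}. Differentiating \eqref{eq:volterra} gives
$v^2a'=\int_z^{z+i\infty}\psi e^{2i\xi}a\dd y$. A second differentiation shows that $u=va$ solves
$u''+Qu=0$.

As $Q$ is even, $u(z)+(-1)^mu(-z)$ is also a solution, and it has the parity of $H_m$. It is not
identically zero. Indeed, for large $m$ we have $|a-1|\leq\frac12$ on the imaginary axis, so
$u(z)/u(-z)=e^{2i\xi(z)}a(z)/a(-z)\to0$ as $z\to+i\infty$. The solutions of a given parity form a
one-dimensional space, and \eqref{eq:wkb} follows.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cl}
Clarkson P.A., The fourth Painlev\'e equation and associated special polynomials,
\emph{J.~Math. Phys.} \textbf{44} (2003), 5350--5374.

\bibitem{De}
Dea\~no A., Large $z$ asymptotics for special function solutions of Painlev\'e~II in the complex
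plane, \emph{SIGMA} \textbf{14} (2018), 107, arXiv:1804.00563.

\bibitem{FHV}
Felder G., Hemery A.D., Veselov A.P., Zeros of Wronskians of Hermite polynomials and Young
diagrams, \emph{Phys.~D} \textbf{241} (2012), 2131--2137, arXiv:1005.2695.

\bibitem{KO}
Kajiwara K., Ohta Y., Determinant structure of the rational solutions for the Painlev\'e~IV
equation, \emph{J.~Phys.~A} \textbf{31} (1998), 2431--2446.

\bibitem{KM}
Kamenev A., M\'ezard M., Wigner--Dyson statistics from the replica method, \emph{J.~Phys.~A}
\textbf{32} (1999), 4373--4388, arXiv:cond-mat/9901110.

\bibitem{MR}
Masoero D., Roffelsen P., Poles of Painlev\'e~IV rationals and their distribution, \emph{SIGMA}
\textbf{14} (2018), 002, arXiv:1707.05222.

\bibitem{MR2}
Masoero D., Roffelsen P., Roots of generalised Hermite polynomials when both parameters are large,
\emph{Nonlinearity} \textbf{34} (2021), 1663--1732, arXiv:1907.08552.

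\bibitem{NY}
Noumi M., Yamada Y., Symmetries in the fourth Painlev\'e equation and Okamoto polynomials,
\emph{Nagoya Math.~J.} \textbf{153} (1999), 53--86.

\bibitem{Ol}
Olver F.W.J., Asymptotics and special functions, Academic Press, New York, 1974.

\end{thebibliography}

\end{document}
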